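\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}_m}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\BPic}{\mathsf{B}\mathbf{Pic}}
\newcommand{\MS}{\mathbf{MS}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
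\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\limone}{\lim\nolimits^{1}}

\title{{\bf K\"unneth isomorphisms for motivic K-theory\\ with \'etale twists}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spitzweck and {\O}stv{\ae}r proved a K\"unneth isomorphism for homological motivic twisted K-theory. Their twists vanish on smooth varieties. We extend the isomorphism to all \'etale $\G$-gerbes, over any quasi-compact quasi-separated base and without $\A^1$-invariance. We identify the resulting theory with the K-theory of twisted perfect complexes, by showing that the latter is obtained from the gerbe by inverting the Bott element. A single gerbe determines the K-groups of all nonzero multiples of the twist, and we give the exact criterion for the zero multiple. We also prove a cohomological K\"unneth isomorphism for compact spaces over a noetherian base of finite dimension, and show that it fails without compactness.
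\end{abstract}

{\small\tableofcontents}

\section{Motivation}

An integral class $\tau$ of degree three on a topological space $X$ determines a twisted form of K-theory and a principal $\mathbf{CP}^\infty$-bundle $X^\tau$. Khorami \cite{Kh} showed that the twisted K-homology of $X$ can be recovered from the untwisted K-homology of $X^\tau$ by a tensor product over $\mathsf{KU}_*(\mathbf{CP}^\infty)$. Spitzweck and {\O}stv{\ae}r \cite{SO} brought twisted K-theory into motivic homotopy theory, over a noetherian base of finite dimension, and proved the corresponding K\"unneth isomorphism. Their twists are maps to the Nisnevich classifying space $\mathsf{BB}\G$. Over a field these are the classes in the motivic cohomology group $H^{3,1}$, which is zero for every smooth variety.

The twists that occur in algebraic geometry are \'etale: they are the classes in $H^2_{\text{\'et}}(X,\G)$, for instance those of Azumaya algebras. Their K-theory appears in Quillen's work on Severi--Brauer varieties \cite{Qu}. It was studied motivically by Kahn and Levine \cite{KL} and by Elmanto, Nardin and Yakerson \cite{ENY}. The introduction of \cite{ENY} asks for a comparison and unification of this theory with that of \cite{SO}.

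We carry out the unification and prove the K\"unneth isomorphism for the unified theory, in both variances. We work in the category of non-$\A^1$-invariant motivic spectra of Annala, Hoyois and Iwasa \cite{AI,AHI1,AHI2}. The results therefore concern algebraic K-theory itself, also on singular schemes.

\section{Main results}

Let $S$ be a nonempty quasi-compact quasi-separated scheme and $\Sm_S$ the category of smooth $S$-schemes of finite presentation. A \emph{space} is a Nisnevich sheaf of $\infty$-groupoids on $\Sm_S$. We write $X_+$ for the suspension spectrum of a space $X$ in the category $\MS_S$ of motivic spectra. Let $\Pic$ be the stack of line bundles and $\Br$ its \'etale delooping. Thus $\Omega\Br=\Pic$ and $\pi_0\Br(U)=H^2_{\text{\'et}}(U,\G)$.

A \emph{twist} of $X$ is a map $\tau\colon X\to\Br$. Its fiber $X^\tau$ has an action $\mu\colon\Pic\times X^\tau\to X^\tau$. Hence $X^\tau_+$ is a module over the ring spectrum $R=\Pic_+$. The K-theory spectrum $\KGL$ is an $R$-algebra, obtained by inverting the Bott element $\beta\in\pi_{2,1}R$. We apply the formulas of \cite{SO} to this larger class of twists.

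\begin{definition}
The homological and cohomological K-theory spectra of $\tau$ are
\[
\KGL^\tau=X^\tau_+\wedge_R\KGL,\qquad \KGL_\tau=\uHom_R(X^\tau_+,\KGL).
\]
We put $\KGL^\tau_m(X)=\pi_{m,0}\KGL^\tau$ and $\KGL_\tau^m(X)=\pi_{-m,0}\KGL_\tau$.
\end{definition}

By Bott periodicity nothing is lost in using one index. The Nisnevich delooping $\BPic$ is the component of the base point in $\Br$. For regular $S$ it is the space $\mathsf{BB}\G$ of \cite{SO}, and for motivic spaces over it our definition reduces to theirs after $\A^1$-localization.

For a twist $\alpha$ of a scheme $U$, let $K(U,\alpha)$ be the nonconnective K-theory of $\alpha$-twisted perfect complexes. The sign is fixed so that trivializations of $\alpha$ are $\alpha$-twisted line bundles. The first result is a twisted form of Snaith's theorem.

\begin{theorem}\label{thm:comparison}
For every twist $\alpha$ of $S$, the spectrum $\KGL^\alpha=S^\alpha_+[\beta^{-1}]$ represents $U\mapsto K(U,\alpha)$. For every twist $\tau$ of a scheme $X\in\Sm_S$ there is an isomorphism $\KGL_\tau^{-m}(X)\cong K_m(X,-\tau)$.
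\end{theorem}

The untwisted case, which we use, is due to Annala and Iwasa \cite{AI}. Its $\A^1$-invariant version is in \cite{GS,SO2}. The twist need not come from an Azumaya algebra, nor have finite order.

Let $A\subset\Q[x]$ be the ring of polynomials mapping $\Z$ to $\Z$. For $n\in\Z$ let $I_n\subset A$ be the kernel of evaluation at $n$, and put $\Z\ev n=A/I_n$. We have $\KGL_*(\Pic)=A\otimes\KGL_*$, so $A$ acts on the K-homology and K-cohomology of $X^\tau$.

\begin{theorem}\label{thm:homological}
For every space $X$, twist $\tau$ and integer $n$ there is a natural exact sequence
\[
0\to\KGL_m(X^\tau)\otimes_A\Z\ev n\to\KGL^{n\tau}_m(X)\to\Tor_1^A(\KGL_{m-1}(X^\tau),\Z\ev n)\to0 .
\]
If $n\neq0$, or if $\tau$ has finite order, the Tor-term vanishes, so that
\[
\KGL^{n\tau}_*(X)\cong\KGL_*(X^\tau)\otimes_A\Z\ev n .
\]
For $n=0$ the Tor-term vanishes if and only if $x$ acts injectively on $\KGL_{m-1}(X^\tau)\otimes\Q$. This fails for the universal twist and $m=1$.
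\end{theorem}

The K\"unneth isomorphism of \cite{SO} is the $\A^1$-invariant case with $n=1$ and a Nisnevich twist; see Remark \ref{rem:SH}. For $X=S$ the two theorems combine to
\[
K_*(S,n\alpha)\cong\KGL_*(S^\alpha)\otimes_A\Z\ev n\qquad(n\neq0).
\]

The K\"unneth theorems of \cite{Kh} and \cite{SO} are homological. We know of no earlier version of the next result, even in topology. A space is \emph{compact} if it is a retract of a finite colimit of objects of $\Sm_S$. We denote the universal line bundle on $\Pic$ by $L$.

\begin{theorem}\label{thm:cohomological}
Let $S$ be noetherian of finite Krull dimension and let $\tau$ be a twist of a compact space $X$. If $n\neq0$, or if $\tau$ has finite order, there is a natural isomorphism
\begin{align*}
\KGL^*_{n\tau}(X)&\overset{\cong}{\longrightarrow}\Hom_A(\Z\ev n,\KGL^*(X^\tau))\\
&\quad=\{y\in\KGL^*(X^\tau)\mid\mu^*y=L^n\times y\}.
\end{align*}
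Compactness cannot be dropped: over every base there is a twisted space for which this map, with $n=1$, is not injective.
\end{theorem}

For Azumaya twists of schemes the hypothesis on $S$ is unnecessary (Remark \ref{rem:azumaya}). We do not know whether it is needed in general.

Theorem \ref{thm:comparison} has the following consequence, whose statement does not involve motivic spectra.

\begin{corollary}\label{cor:adams}
For $\alpha\in H^2_{\text{\'et}}(S,\G)$ and $k\neq0$ there is an equivalence of spectra $K(S,\alpha)[1/k]\simeq K(S,k\alpha)[1/k]$. If $\alpha$ and $\alpha'$ generate the same finite subgroup, then $K(S,\alpha)_{(p)}\simeq K(S,\alpha')_{(p)}$ for every prime $p$.
\end{corollary}

The equivalence is an Adams operation; operations that multiply the twist are familiar in topology \cite{AS}. Tabuada and Van den Bergh \cite{TV} showed that an Azumaya twist is invisible once its rank is inverted. The second assertion also covers the primes dividing the rank. For central simple algebras over global fields, Matsukawa \cite{Ma} proves a related statement about the fiber of a comparison map with untwisted K-theory.

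The proofs rest on three observations. First, Severi--Brauer schemes behave as covers for $\KGL$-modules. The geometric input for this is the formula $Rp_*\cO=\cO$ familiar from \cite{Qu}. Second, $\Z\ev n$ has flat dimension one over $A$, and its first Tor-group is detected rationally. This takes the place of the Landweber exactness arguments of \cite{Kh,SO}. Third, the same algebra works for pro-groups, where Soul\'e's bound on the $\gamma$-filtration supplies the rational input. Sections \ref{sec:definitions} and \ref{sec:comparison} deal with the geometry, and Sections \ref{sec:homological} and \ref{sec:cohomological} with the two K\"unneth theorems. Section \ref{sec:problems} lists some open problems. The algebra is postponed to Section \ref{sec:algebra}.

\section{Main definitions and first properties}\label{sec:definitions}

We use the Nisnevich-local category $\MS_S$ of \cite{AHI2}, with $\Sigma^{2,1}$ the suspension by $\PP^1$. The following facts are known.

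\begin{itemize}
\item[(F1)] The category $\MS_S$ is stable, presentably symmetric monoidal, and generated by the compact objects $\Sigma^{i,j}U_+$ with $U\in\Sm_S$. For $p\colon U\to S$ smooth, $p^*$ has a left adjoint $p_\sharp$ satisfying the projection formula. The map $\PP^\infty_+\to\Pic_+$ is an equivalence, and $\Sigma^{1,1}\mathbf 1$ is a direct summand of $(\G)_+$ \cite{AHI1}. Smooth projective $S$-schemes are dualizable \cite[Theorem 1.1]{AHI2}.
\item[(F2)] Modules over $\KGL$ are equivalent to modules over the Nisnevich sheaf of spectra $K$ that satisfy the projective bundle formula \cite[\S5]{AI}; compare \cite[Proposition 3.2]{Ho}. In particular, for a $\Perf(S)$-linear stable category $\mathcal C$, the sheaf $U\mapsto K(\mathcal C\otimes_{\Perf(S)}\Perf(U))$ defines a $\KGL$-module $\KK(\mathcal C)$. The functor $\KK$ is lax symmetric monoidal and commutes with smooth base change.
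\item[(F3)] The $E_\infty$-map $\chi\colon R\to\KGL$ sending a line bundle to its class identifies $\KGL$ with $R[\beta^{-1}]$, where $\beta=1-[\cO(-1)]$ \cite[\S5]{AI}.
\end{itemize}

Put $B=\KGL\wedge R$. Let $[n]$ be the $n$th power map of $\Pic$. We write $\KGL\ev n$ for $\KGL$ viewed as an $R$-algebra, and hence as a $B$-algebra, through $\chi\circ[n]$.

By (F1) and the projective bundle formula, $B$ is a free $\KGL$-module on classes $b_i\in\pi_{0,0}B$ dual to $(L-1)^i$, for $i\geq0$. The multiplication of $\Pic$ pulls $L$ back to $L\times L$, so the $b_i$ span a subring. The ring map $B\to\KGL\ev n$ is pairing with $L^n$, and sends $b_i$ to $\binom ni$. Thus $b_i\mapsto\binom xi$ identifies this subring with $A$, as in topology \cite{AHS}. For a $\KGL$-module $F$ and a compact spectrum $C$ we obtain
\begin{equation}\label{eq:free}
[C,R\wedge F]=A\otimes[C,F].
\end{equation}
Let $u=\chi(\beta)$ be the Bott element of $\KGL$. Pairing $\beta$ with $L^n$ gives $1-[\cO(-n)]=nu$. Hence
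\begin{equation}\label{eq:bott}
\beta=ux\quad\text{in }\pi_{2,1}B .
\end{equation}

We call a twist $\tau$ of a scheme $U$ \emph{Azumaya} if there is a $\tau$-twisted vector bundle $\mathcal E$ of constant positive rank. Then $Y=\PP(\mathcal E)$ is the Severi--Brauer scheme of $\mathcal End(\mathcal E)$, up to passing to the opposite algebra. It is smooth and projective over $U$, and its tautological twisted line bundle trivializes $\tau$ on $Y$. Conversely, if $\tau$ is trivial on a $U$-scheme $W$, then $Y\times_UW$ is a projective bundle, so $W\to U$ lifts to $Y$ Zariski locally.

\begin{lemma}\label{lem:local}
Let $p\colon U\to S$ be in $\Sm_S$ and let $\tau$ be a twist of $U$.
\begin{itemize}
\item[(i)] The twist is Azumaya on the members of a Nisnevich cover of $U$.
\item[(ii)] The $\Pic$-space $U^\tau$ formed over $S$ is $p_\sharp$ of the one formed over $U$.
\end{itemize}
\end{lemma}

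\begin{proof}
(i) The twist is trivial on the strict henselization at any point. Hence it is trivial on a finite \'etale cover of the henselization, and then on a finite \'etale cover of a Nisnevich neighborhood. The direct image of a twisted line bundle on this cover is a twisted vector bundle of positive rank.

(ii) Let $Y$ be the disjoint union of the Severi--Brauer schemes over a finite cover as in (i). Every section of $U^\tau$ lifts to $Y$ Nisnevich locally. So over either base, $U^\tau$ is the colimit of its pullbacks to the terms $Y^j=Y\times_U\dots\times_UY$ of the \v Cech nerve. These pullbacks are $\Pic\times Y^j$, and for them the claim is the projection formula.
\end{proof}

\begin{lemma}\label{lem:retract}
If $p\colon Y\to S$ is a Severi--Brauer scheme, then $\KGL$ is a retract of $\KGL\wedge Y_+$ as a $\KGL$-module.
\end{lemma}

\begin{proof}
Since $Rp_*\cO_Y=\cO_S$, the functor $Rp_*$ is a $\Perf(S)$-linear retraction of $p^*\colon\Perf(S)\to\Perf(Y)$. By (F2), $\KGL$ is a retract of $\KK(\Perf(Y))=\uHom(Y_+,\KGL)$. As $Y_+$ is dualizable, the $\KGL$-linear dual of this module is $\KGL\wedge Y_+$.
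\end{proof}

\begin{proposition}\label{prop:conservative}
Let $\alpha$ be a twist of $S$. A map of $\KGL$-modules is an equivalence if it becomes one over every $V\in\Sm_S$ on which $\alpha$ is trivial.
\end{proposition}

\begin{proof}
Let $E$ be the cofiber. By Nisnevich descent and Lemma \ref{lem:local}(i), we may assume that $\alpha$ is Azumaya, with Severi--Brauer scheme $p\colon Y\to S$. Then $E\wedge Y_+=p_\sharp p^*E=0$. By Lemma \ref{lem:retract}, $E$ is a retract of $E\wedge_{\KGL}(\KGL\wedge Y_+)=E\wedge Y_+$.
\end{proof}

The spaces $X^\tau$ and $X^{n\tau}$ can be quite different. For example, they may lie over different subsheaves of $X$. Nevertheless the first determines the K-theory of the second.

\begin{proposition}\label{prop:multiples}
For every twist $\tau$ of $X$ and every $n\in\Z$ there is a natural equivalence
\[
(\KGL\wedge X^\tau_+)\wedge_B\KGL\ev n=X^\tau_+\wedge_R\KGL\ev n\overset{\simeq}{\longrightarrow}\KGL^{n\tau}.
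\]
\end{proposition}

\begin{proof}
Multiplication by $n$ on $\Br$ induces a map $X^\tau\to X^{n\tau}$, equivariant along $[n]$. This defines the map in the statement. Colimits of spaces are universal, so both sides preserve colimits in $X$, and we may assume $X\in\Sm_S$. By Lemma \ref{lem:local}(ii) we may assume $X=S$. By Proposition \ref{prop:conservative} we may assume that $\tau$ is trivial. The map is then the identity of $\KGL$.
\end{proof}

\begin{lemma}\label{lem:compact}
If $X$ is compact, then $\KGL\wedge X^\tau_+$ is a compact $B$-module.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}(i), $X$ is a colimit of schemes $U\in\Sm_S$ on which $\tau$ is Azumaya. Being compact, it is a retract over $\Br$ of a finite colimit of such schemes. So we may assume $X=U$, with Severi--Brauer scheme $Y\to U$. Over the base $U$, smash the retraction of Lemma \ref{lem:retract} with $U^\tau_+$, and then apply Lemma \ref{lem:local}(ii). This exhibits $\KGL\wedge U^\tau_+$ as a $B$-linear retract of
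\[
\KGL\wedge(U^\tau\times_UY)_+\simeq B\wedge Y_+ ,
\]
which is compact.
\end{proof}

\section{Comparison with the K-theory of twisted sheaves}\label{sec:comparison}

Let $\alpha$ be a twist of $S$. By To\"en's theorem \cite{To}, $\alpha$ is represented by a derived Azumaya algebra, and the $\alpha$-twisted perfect complexes are its perfect modules. Hence $\Perf(U,\alpha)=\Perf(S,\alpha)\otimes_{\Perf(S)}\Perf(U)$, and $\KK(\alpha)=\KK(\Perf(S,\alpha))$ represents $U\mapsto K(U,\alpha)$.

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
A section of $S^\alpha$ over $U$ is an $\alpha$-twisted line bundle on $U$. Taking its class in K-theory gives a $\Pic$-equivariant map $S^\alpha\to\Omega^\infty K(-,\alpha)$. By adjunction we get an $R$-linear map $S^\alpha_+\to\KK(\alpha)$, and then a $\KGL$-linear map
\[
\KGL^\alpha=S^\alpha_+\wedge_R\KGL\to\KK(\alpha).
\]
Its formation commutes with smooth base change. A trivialization of $\alpha$ identifies it with the identity of $\KGL$. By Proposition \ref{prop:conservative} it is an equivalence. By (F3) its source is $S^\alpha_+[\beta^{-1}]$.

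The tensor product of twisted complexes gives a map
\[
\KK(-\alpha)\to\uHom_{\KGL}(\KK(\alpha),\KGL)=\KGL_\alpha ,
\]
which is an equivalence for the same reason. For a twist $\tau$ of $p\colon X\to S$ in $\Sm_S$, Lemma \ref{lem:local}(ii) now gives $\KGL^\tau=p_\sharp\KK(\tau)$ and $\KGL_\tau=p_*\KK(-\tau)$. This proves the last assertion.
\end{proof}

\begin{remark}\label{rem:cech}
Let $S$ be regular, and let $\alpha$ be Azumaya with Severi--Brauer scheme $Y$. The \v Cech simplicial scheme $\check C(Y)$ defines the subsheaf of $S$ on which $\alpha$ is locally trivial. It is $\A^1$-invariant. The restriction $\tau$ of $\alpha$ to $\check C(Y)$ factors through $\BPic$, and $\check C(Y)^\tau=S^\alpha$. The spectrum $\KK(\alpha)$ is $\A^1$-invariant as well. Therefore \emph{the K-theory of an Azumaya algebra is the homological twisted K-theory, in the original sense of \cite{SO}, of the \v Cech simplicial scheme of its Severi--Brauer scheme}. This is the comparison asked for in \cite{ENY}. Over a field, the class $\tau\in H^{3,1}(\check C(Y))$ is familiar from work on the norm residue homomorphism; see \cite{MeSu}.
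\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:adams}]
The element $\beta$ maps to $ku$ in $\KGL\ev k$. By (F3) there is thus a map of $R$-algebras
\[
\Psi\colon\KGL\ev1[1/k]\to\KGL\ev k[1/k].
\]
By \eqref{eq:bott} we have $\KGL\wedge\KGL=B[x^{-1}]$. The map $\KGL\wedge\Psi$ is a localization of the endomorphism of $B$ induced by $[k]$. In terms of \eqref{eq:free} it is the substitution $f(x)\mapsto f(kx)$ on $A[1/k,1/x]$. This is bijective, because integer-valued polynomials map $\Z[1/k]$ to itself.

The cofiber $E$ of $\Psi$ therefore satisfies $\KGL\wedge E=0$. Since $E$ is a module over the source of $\Psi$, it is a retract of $\KGL\wedge E$. So $\Psi$ is an equivalence. Apply $S^\alpha_+\wedge_R-$ and use Proposition \ref{prop:multiples} and Theorem \ref{thm:comparison}. This gives the first assertion. For the second, the Chinese remainder theorem provides $k$ prime to $p$ with $\alpha'=k\alpha$.
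\end{proof}

\section{A K\"unneth isomorphism for homological twisted K-theory}\label{sec:homological}

We begin with an exact sequence that serves for both variances. Let $\cA$ be a cocomplete abelian category with exact filtered colimits. Let $h$ be a homological functor from $\KGL$-modules to $\cA$ that preserves filtered colimits. If $N$ is a $B$-module, then $A$ acts on $h(N)$. Tensor products and Tor-objects in $\cA$ are discussed in Section \ref{sec:algebra}.

\begin{proposition}\label{prop:uct}
For every $B$-module $N$ and $n\in\Z$ there is a natural exact sequence
\[
0\to h(N)\otimes_A\Z\ev n\to h(N\wedge_B\KGL\ev n)\to\Tor_1^A(h(\Sigma N),\Z\ev n)\to0 .
\]
\end{proposition}

\begin{proof}
Let $J$ be the fiber of $B\to\KGL\ev n$. By \eqref{eq:free}, $[C,J]=I_n\otimes[C,\KGL]$ for compact $C$. The ideal $I_n$ is countable, and it is flat by Lemma \ref{lem:tor}. By Lazard's theorem \cite{La} it is the colimit of a sequence $A^{r_1}\to A^{r_2}\to\cdots$ of finitely generated free modules.

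The same matrices define a sequence $B^{r_1}\to B^{r_2}\to\cdots$, with colimit $T$. The maps $A^{r_i}\to I_n\subset\pi_{0,0}J$ give a $B$-linear map $T\to J$. By \eqref{eq:free} it induces an isomorphism on $[C,-]$ for all compact $C$, so it is an equivalence.

It follows that $h(N\wedge_BJ)=h(N)\otimes_AI_n$, and that the map to $h(N)$ is induced by $I_n\subset A$. Its cokernel is $h(N)\otimes_A\Z\ev n$ and its kernel is $\Tor_1^A(h(N),\Z\ev n)$. Now apply $h$ to the cofiber sequence $N\wedge_BJ\to N\to N\wedge_B\KGL\ev n$.
\end{proof}

The next lemma uses that $\KGL_*\KGL$ is a localization of $\KGL_*(\Pic)$, a fact that is also central in \cite{Kh,SO}.

\begin{lemma}\label{lem:rational}
Let $M$ be an $R$-module and $n\neq0$. Then $x-n$ acts injectively on $\KGL_*(M)\otimes\Q$.
\end{lemma}

\begin{proof}
Put $F=M\wedge_R\KGL=M[\beta^{-1}]$. On $\pi_{*,*}(\KGL\wedge F)$ let $u$ and $v$ be the actions of the Bott elements of the first and second factor. They are commuting automorphisms. By \eqref{eq:bott},
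\[
\pi_{*,*}(\KGL\wedge M)[x^{-1}]=\pi_{*,*}(\KGL\wedge F),\qquad x=vu^{-1}.
\]
We may also write $\KGL\wedge F=(R\wedge F)[\beta^{-1}]$, inverting $\beta$ in the first factor. Apply \eqref{eq:free} to the $\KGL$-module $F$, and call $x'$ the variable of this second copy of $A$. Then \eqref{eq:bott} gives
\[
\pi_{*,*}(\KGL\wedge F)=A[x'^{-1}]\otimes\pi_{*,*}F,\qquad x'=uv^{-1}=x^{-1}.
\]
Hence $\KGL_*(M)[x^{-1}]\otimes\Q$ is a free $\Q[x^{\pm1}]$-module, and $x-n$ acts injectively on it. If $y\in\KGL_*(M)\otimes\Q$ satisfies $xy=ny$, it follows that $x^jy=0$ for some $j$. Then $n^jy=0$, so $y=0$.
\end{proof}

\begin{lemma}\label{lem:shift}
Suppose $k\tau$ is trivial. Then $\KGL\wedge X^\tau_+$ has a $\KGL$-linear automorphism $c$ with $c\circ x\simeq(x+k)\circ c$.
\end{lemma}

\begin{proof}
The composite $X^\tau\to X^{k\tau}\simeq X\times\Pic\to\Pic$ classifies a line bundle $\ell$ with $\mu^*\ell\cong L^k\boxtimes\ell$. Let $c$ be the cap product with $\ell$. Its inverse is the cap product with $\ell^{-1}$. By naturality of cap products, $c\circ f\simeq(f\cap L^k)\circ c$ for $f\in A$. Pairing with the classes $L^j$ shows that $f\cap L^k$ is the polynomial $f(x+k)$.
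\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homological}]
The exact sequence follows from Propositions \ref{prop:multiples} and \ref{prop:uct}, with $h=\pi_{m,0}$ and $N=\KGL\wedge X^\tau_+$. By Lemma \ref{lem:tor}, the Tor-term vanishes if and only if $x-n$ is injective on $\KGL_{m-1}(X^\tau)\otimes\Q$. For $n\neq0$ this holds by Lemma \ref{lem:rational}. If $\tau$ has finite order $k$, then Lemma \ref{lem:shift} identifies the kernel of $x$ with that of $x+k$, so it also holds for $n=0$.

For the universal twist, which is the identity of $\Br$, we have $X^\tau=S$. Here $A$ acts through evaluation at $0$. So $x$ is zero on $\KGL_0(X^\tau)\otimes\Q=K_0(S)\otimes\Q\neq0$.
\end{proof}

\begin{remark}\label{rem:SH}
Proposition \ref{prop:uct} and Lemma \ref{lem:rational} use only compact generation, (F3), \eqref{eq:free} and \eqref{eq:bott}. These also hold in the $\A^1$-invariant category $\SH(S)$ \cite{GS,SO2}. So $\pi_*(M\wedge_R\KGL\ev n)\cong\KGL_*(M)\otimes_A\Z\ev n$ for every $\PP^\infty_+$-module $M$ in $\SH(S)$ and every $n\neq0$. Taking $n=1$ and $M=X^\tau_+$ recovers the K\"unneth isomorphism of \cite{SO}.
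\end{remark}

Spitzweck and {\O}stv{\ae}r show that the identity of $\mathsf{BB}\G$ has trivial twisted K-groups, and ask which other twists share this property. The topological answer is due to Anderson and Hodgkin \cite{AH}. We can settle the question for all multiples of the identity.

\begin{corollary}
Let $X$ be $\BPic$ or $\Br$, with its tautological twist $\tau$. Then $\KGL^{n\tau}=0$ if and only if $n\neq0$.
\end{corollary}

\begin{proof}
Again $X^\tau=S$. For $n\neq0$ there is $f\in A$ with $f(0)=0$ and $f(n)=1$, namely $\binom{\pm x}{|n|}$ with the sign of $n$. It acts both as zero and as the identity on the outer terms in Proposition \ref{prop:uct}, for $h=[C,-]$ and any compact $C$. Thus $\KGL^{n\tau}=0$. For $n=0$ the spectrum $\KGL\wedge X_+$ has $\KGL$ as a retract.
\end{proof}

\section{A K\"unneth isomorphism for cohomological twisted K-theory}\label{sec:cohomological}

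The K-cohomology of $X^\tau$ involves inverse limits, so we first pass to pro-groups. Let $\cA$ be the opposite of the category of pro-abelian groups. It is cocomplete and abelian, with exact filtered colimits \cite[Theorem 8.6.5]{KS}. For a $\KGL$-module $N$ put
\[
h(N)=\{[C,\KGL]_{\KGL}\}_{C\to N}\in\cA ,
\]
where $C$ runs over the compact $\KGL$-modules mapping to $N$. This functor preserves filtered colimits. It is homological, because every cofiber sequence is a filtered colimit of cofiber sequences of compact modules. For a pro-group $Y$, let $Y'\subset Y$ be the image of the constant pro-group $\lim Y$. The construction $Y\mapsto Y'$ is an additive functor. In $\cA$ the object $Y'$ is a quotient of $Y$.

Until the proof of the isomorphism is complete, $S$ is noetherian of finite dimension. We need an integral Adams operation. The K-theory space is functorial in polynomial functors \cite[Theorem 1.1]{BGMN}. Hence $\psi=[\mathrm{Sym}^2]-[\Lambda^2]$ is a pointed self-map of the sheaf $\Omega^\infty K$, and $\psi(y\otimes\ell)\simeq\psi(y)\otimes\ell^2$ for line bundles $\ell$. For a local ring $O$, the restriction of $\psi$ to $\mathsf{B}\mathrm{GL}_r(O)$ is given by the corresponding virtual representation. So on $K_j(O)$, $j\geq1$, it is the usual operation $\psi^2$.

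We use two classical facts about these groups. The operation $\psi^2$ acts by $2^i$ on the $i$th graded piece of the $\gamma$-filtration \cite{Kr}. The length of the filtration on $K_j(O)$ is bounded in terms of $j$ alone, since local rings have stable range one \cite[Th\'eor\`eme 1]{So}. See also \cite[IV, \S5]{We}.

Call a group with an endomorphism $\psi$ \emph{bounded} if it is killed by $q(\psi)$ for some $q\in\Z[t]$ with $q(0)\neq0$. Bounded groups are closed under subobjects, quotients and extensions. A \emph{finite presheaf} is a finite colimit of representable presheaves on $\Sm_S$.

\begin{lemma}\label{lem:bounded}
If $P$ is a finite presheaf and $m\geq1$, then the group $K_m(P)=\pi_m\mathrm{Map}(P,\Omega^\infty K)$ is bounded.
\end{lemma}

\begin{proof}
Let $U\in\Sm_S$. By the two facts above, one polynomial of the form $\prod_i(\psi-2^i)$ kills all stalks of the Zariski sheaf $\mathcal K_j$, for given $j\geq1$. Hence it kills the sheaf and its cohomology. By Zariski descent \cite{BG,TT}, $K_m(U)$ has a finite $\psi$-stable filtration by subquotients of $H^s(U,\mathcal K_{m+s})$, for $0\leq s\leq\dim U$. So $K_m(U)$ is bounded. For a pushout $P=P_1\sqcup_{P_0}P_2$ use the $\psi$-equivariant exact sequence $K_{m+1}(P_0)\to K_m(P)\to K_m(P_1)\oplus K_m(P_2)$.
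\end{proof}

\begin{lemma}\label{lem:weights}
Let $P$ be a space with an action of $\Pic$, let $m\in\Z$, and put $Y=h(\Sigma^m\KGL\wedge P_+)$. For $n\neq0$, the map $x-n$ is a monomorphism on $Y\otimes\Q$ and on $Y'\otimes\Q$ in $\cA$.
\end{lemma}

\begin{proof}
By (F1) and Bott periodicity, $\Sigma^{-1}\KGL\wedge P_+$ is a $B$-linear summand of $\KGL\wedge(P\times\G)_+$. We may therefore assume $m\geq1$. Write $P$ as a filtered colimit of finite presheaves $P_\lambda$. Then $Y$ is the pro-group $\{K_m(P_\lambda)\}$, and $\psi$ acts on it.

Restrict the action along the map $\PP^1\to\Pic$ classifying $L=\cO(1)$. By the definition of $x=b_1$, the induced map of pro-groups
\[
\{K_m(P_\lambda)\}\to\{K_m(\PP^1\times P_\lambda)\}=Y\oplus Y\cdot(L-1)
\]
has components $1$ and $x$. It commutes with $\psi$. On $\PP^1$ we have
\[
\psi(z\cdot(L-1))=\psi(z)(L^2-1)=2\psi(z)(L-1).
\]
Thus $x\psi=2\psi x$ in pro-groups. In the opposite category $\cA$ this reads $\psi x=2x\psi$.

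From here on we work in $\cA$. Let $Z$ be $Y\otimes\Q$ or $Y'\otimes\Q$, and let $W\subset Z$ be the kernel of $x-n$. On $W$ we have $x\psi^j=2^{-j}n\psi^j$ for $j\geq0$. The object $Z$ is the filtered union of the images $Z_\lambda$ of the objects $K_m(P_\lambda)\otimes\Q$ of $\cA$. By Lemma \ref{lem:bounded}, $Z_\lambda$ is killed by some $q(\psi)$ with $q(0)\neq0$.

Since $n\neq0$, there is $r\in\Q[t]$ with $r(n)=1$ and $r(2^{-j}n)=0$ for $1\leq j\leq\deg q$. On $W\cap Z_\lambda$ the map $r(x)q(\psi)$ is zero, and it is also multiplication by $q(0)$. Hence $W\cap Z_\lambda=0$. Filtered colimits in $\cA$ are exact, so $W=0$.
\end{proof}

\begin{proof}[Proof of the isomorphism in Theorem \ref{thm:cohomological}]
Put $N=\KGL\wedge X^\tau_+$ and $Y=h(\Sigma^mN)$. The map in the theorem is induced by $N\to N\wedge_B\KGL\ev n\simeq\KGL^{n\tau}$. The two descriptions of its target agree. Indeed, in
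\[
\KGL^*(\Pic\times X^\tau)=\Hom(A,\KGL^*(X^\tau))
\]
the class $\mu^*y$ is $f\mapsto fy$, while $L^n\times y$ is $f\mapsto f(n)y$.

By Lemmas \ref{lem:weights} and \ref{lem:tor}, for all $m$ we have
\begin{equation}\label{eq:torzero}
\Tor_1^A(Y,\Z\ev n)=\Tor_1^A(Y',\Z\ev n)=0\quad\text{in }\cA .
\end{equation}
If $n=0$ and $\tau$ has finite order, we also use Lemma \ref{lem:shift} here; the automorphism $c$ acts on both $Y$ and $Y'$.

By Lemma \ref{lem:compact}, $N$ is a compact $B$-module. This has two consequences. The $\KGL$-module $\KGL^{n\tau}$ is compact, so $h(\Sigma^m\KGL^{n\tau})$ is the constant pro-group $\KGL_{n\tau}^{-m}(X)$. Moreover $N$ is a sequential colimit of compact $\KGL$-modules, because $B$ is free of countable rank. So $Y$ is isomorphic to a tower.

For a group or pro-group $Z$ with an action of $A$, let $Z[I_n]$ be the largest subobject killed by $I_n$. For pro-groups this is the object $Z\otimes_A\Z\ev n$ of $\cA$. Proposition \ref{prop:uct} and \eqref{eq:torzero} give an isomorphism of pro-groups
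\begin{equation}\label{eq:constant}
\KGL^{-m}_{n\tau}(X)\cong Y[I_n].
\end{equation}
Taking limits, we see that the composite
\[
\KGL^{-m}_{n\tau}(X)\to\KGL^{-m}(X^\tau)[I_n]\to(\lim Y)[I_n]
\]
is bijective. It remains to show that the second map is injective. By the Milnor sequence it suffices to prove $(\limone Y)[I_n]=0$ for all $m$.

Let $Y''=Y/Y'$, the quotient in pro-groups. The tower $Y'$ can be chosen with surjective transition maps, and $\lim Y'=\lim Y$. Hence
\[
\lim Y''=0,\qquad\limone Y\cong\limone Y''.
\]
In $\cA$ we have an exact sequence $0\to Y''\to Y\to Y'\to0$. The vanishing of $\Tor_1^A(Y',\Z\ev n)$ says that $Y[I_n]\to Y''[I_n]$ is an epimorphism of pro-groups. By \eqref{eq:constant} its source is constant, so
\begin{equation}\label{eq:limone}
\limone(Y''[I_n])=0 .
\end{equation}

Since $Y''$ is a subobject of $Y$ in $\cA$, Lemma \ref{lem:tor} also gives $\Tor_1^A(Y'',\Z\ev n)=0$. Choose a countable set of generators $g_j$ of $I_n$ and a countable generating set of relations among them. The vanishing of this Tor-object says that
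\[
0\to Y''[I_n]\to Y''\overset{(g_j)}{\longrightarrow}\prod Y''\to\prod Y''
\]
is an exact sequence of pro-groups. Countable products of towers are again towers, and $\lim$ and $\limone$ commute with these products.

Let $D$ be the image of $(g_j)$. The quotient $(\prod Y'')/D$ embeds in $\prod Y''$, so its limit is zero. Therefore $\limone D\to\prod\limone Y''$ is injective. By \eqref{eq:limone}, $\limone Y''\to\limone D$ is injective too. The composite is $y\mapsto(g_jy)_j$, so $(\limone Y'')[I_n]=0$.
\end{proof}

\begin{remark}\label{rem:azumaya}
The map in Theorem \ref{thm:cohomological} is defined, naturally, for every $B$-module $N$. It is visibly bijective for $N=B\wedge U_+$. If $\tau$ is an Azumaya twist of $X\in\Sm_S$, then $\KGL\wedge X^\tau_+$ is a retract of such a module, by the proof of Lemma \ref{lem:compact}. In this case the isomorphism holds for all $n$ and every base $S$.
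\end{remark}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:cohomological}]
Now $S$ is arbitrary. Consider the free pointed $\Pic$-spaces
\[
E_i=\Pic_+\wedge S^2\wedge(\PP^1)^{\wedge i},\qquad i\geq0,
\]
where for the moment $\Pic_+$ is the space with a disjoint base point. The splitting $S^1\wedge\PP^1_+\simeq S^1\vee(S^1\wedge\PP^1)$ shows that $\beta$ is induced by an unstable map $S^2\wedge\PP^1\to S^2\wedge\Pic_+$. It gives equivariant maps $\beta\colon E_{i+1}\to E_i$.

Using the $S^2$-coordinate to add maps, define $\bigvee_{i\geq0}E_{i+1}\to\bigvee_{i\geq0}E_i$ on the $i$th summand by $2\iota_{i+1}-\iota_i\beta$. Here the $\iota_i$ are the inclusions. Let $P$ be the cofiber, $X$ its homotopy quotient by $\Pic$, and $\tau\colon X\to\BPic\subset\Br$ the classifying map. Then $X^\tau=P$. The base point splits off $R$-linearly from $P_+$, so it is enough to study the reduced suspension spectrum $M$ of $P$.

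By \eqref{eq:bott} and Bott periodicity, $\Sigma^{-2}\KGL\wedge M$ is the cofiber of the map of free $B$-modules given by
\[
d\colon\bigoplus_{i\geq0}Ae_i'\to\bigoplus_{i\geq0}Ae_i,\qquad de_i'=2e_{i+1}-xe_i .
\]
This is an injective map of free abelian groups. Call its cokernel $Q$. After evaluation at $x=1$ the map is still injective, with cokernel $\Z[1/2]$. The two cofiber sequences therefore give inclusions
\[
\Ext_\Z(\Z[1/2],K_0(S))\subset\KGL^3_\tau(X),\qquad\Ext_\Z(Q,K_0(S))\subset\KGL^3(X^\tau).
\]
On the first subgroup, the map of the theorem is induced by $Q\to\Z[1/2]$, $fe_i\mapsto2^{-i}f(1)$.

This homomorphism factors through the image of $Q\to\Q[x]$, $fe_i\mapsto(x/2)^if$. The image consists of polynomials that map $2\Z$ to $\Z$. These form a free abelian group isomorphic to $A$, so the image is free. Hence the induced map of Ext-groups is zero. But its source is nonzero, because $\Z$ is a summand of $K_0(S)$ and $\Ext_\Z(\Z[1/2],\Z)\neq0$.
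\end{proof}

\section{Further problems and questions}\label{sec:problems}

The hypothesis on $S$ in Theorem \ref{thm:cohomological} enters only through Lemma \ref{lem:bounded}.

\begin{problem}
Does Theorem \ref{thm:cohomological} hold for compact spaces over every quasi-compact quasi-separated base?
\end{problem}

The equivalences in Corollary \ref{cor:adams} are built from different Adams operations at different primes, so there is no evident way to glue them.

\begin{problem}
If $\alpha$ and $\alpha'$ generate the same finite subgroup of $H^2_{\text{\'et}}(S,\G)$, are $K(S,\alpha)$ and $K(S,\alpha')$ equivalent integrally?
\end{problem}

By Remark \ref{rem:cech}, the homological spectral sequence of \cite{SO} relates the motivic homology of $\check C(Y)$ to the K-theory of a central simple algebra.

\begin{problem}
Compare this spectral sequence with the slice spectral sequences of \cite{KL} and \cite{ENY}.
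\end{problem}

\section{Modules over the ring of integer-valued polynomials}\label{sec:algebra}

Let $\cA$ be a cocomplete abelian category with exact filtered colimits, and let $Y$ be an object with an action of $A$. For an $A$-module $Q$ with a free resolution $F_\bullet$, let $\Tor_i^A(Y,Q)$ be the homology of $Y\otimes_AF_\bullet$. The terms of this complex are direct sums of copies of $Y$. These functors have long exact sequences in both variables and commute with filtered colimits. By Lazard's theorem they vanish for $i>0$ when $Q$ is flat. The same applies over any commutative ring.

For abelian groups, the first assertion below follows from the known fact that $A$ is a Pr\"ufer domain \cite[Chapter VI]{CC}. We give a direct argument that works in $\cA$.

\begin{lemma}\label{lem:tor}
Let $n\in\Z$. Then $\Tor_i^A(Y,\Z\ev n)=0$ for $i\geq2$; in particular, $I_n$ is a flat $A$-module. Moreover $\Tor_1^A(Y,\Z\ev n)=0$ if and only if $x-n$ is a monomorphism on $Y\otimes\Q$.
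\end{lemma}

\begin{proof}
Write $T_i(Y)=\Tor_i^A(Y,\Z\ev n)$, and fix a free resolution $F_\bullet$ of $\Z\ev n$.

Suppose first that $Y$ is killed by a prime $p$. For $f\in A$ the polynomial $(f^p-f)/p$ lies in $A$, by Fermat's little theorem. So $A/p$ is von Neumann regular, and all its modules are flat. As $A$ and $\Z\ev n$ are torsion free, $F_\bullet/p$ is a free resolution of $\Z\ev n/p$ over $A/p$. Thus $T_i(Y)=0$ for $i\geq1$. By extensions and filtered colimits, the same holds whenever $Y\otimes\Q=0$.

Next, $F_\bullet\otimes\Q$ is a free resolution of $\Q[x]/(x-n)$ over $\Q[x]$. Hence $T_i(Y\otimes\Q)=0$ for $i\geq2$, and $T_1(Y\otimes\Q)$ is the kernel of $x-n$ on $Y\otimes\Q$.

In general, the kernel and cokernel of $Y\to Y\otimes\Q$ are rationally trivial. The two associated long exact sequences show that $T_i(Y)\to T_i(Y\otimes\Q)$ is a monomorphism for $i\geq1$. Since also $T_i(Y)\otimes\Q=T_i(Y\otimes\Q)$, both assertions follow.
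\end{proof}

\end{document}
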